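\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A short proof of global well-posedness of the Toda lattice on its exact phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Zhang proved that the two-sided Toda lattice has a classical solution for
all real times exactly when the two half-line spectral measures of the initial
datum have all exponential moments, and that the Cauchy problem is well posed
on this set. We give a short elementary proof of the whole theorem. The
integrability of the measures follows from the sign of one boundary term in the
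Lax equation of a finite block. A single Gronwall estimate gives both
uniqueness and continuous dependence, and existence follows from the
Arzel\`a--Ascoli theorem applied to finite lattices.
\end{abstract}

\section{Introduction}

The chain of particles
\[
\ddot y_n=e^{y_{n-1}-y_n}-e^{y_n-y_{n+1}},\qquad n\in\Z,
\]
goes back to Toda's paper \cite{To} of 1967. In Flaschka's variables \cite{Fl},
$a_n=\frac12e^{(y_n-y_{n+1})/2}$ and $b_n=-\frac12\dot y_n$, it reads
\begin{equation}\label{toda}
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2).
\end{equation}
A \textbf{doubly global classical solution} is a family
$q(t)=\{a_n(t),b_n(t)\}_{n\in\Z}$ of real $C^1$ functions on $\R$ that satisfies
\eqref{toda} and has $a_n(t)>0$ for all $n$ and $t$. Nothing is assumed about its
growth in $n$.

For bounded data the Cauchy problem is classical \cite[Chapter 12]{Te}.
Unbounded data on a half-line were treated by Ifantis and Vlachou \cite{IV}; in
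that setting the flow multiplies the spectral measure by $e^{2t\lambda}$, up to
normalization. On the whole line, Aggarwal \cite[Proposition 4.7]{Ag} obtained
solutions as limits of finite lattices when $a_n+|b_n|=O(|n|^\gamma)$ with
$\gamma<1$. Kotani, Xu and Zhang \cite{KXZ} used Sato--Segal--Wilson theory to
construct a flow on the following larger space.

Let $J$ be the symmetric tridiagonal matrix with $J_{nn}=b_n$ and
$J_{n,n+1}=a_n$. Let $J_+$ and $J_-$ be its restrictions to $n\ge0$ and to
$n\le-1$, and let $\sigma_+^q$ and $\sigma_-^q$ be their spectral measures for
the vectors $\delta_0$ and $\delta_{-1}$ (see Section \ref{s:mom}). The space
$\mathcal Q$ consists of all $q=\{a_n,b_n\}_{n\in\Z}$ with $a_n>0$, $b_n\in\R$ and
\begin{equation}\label{exp}
\int_\R e^{c|\lambda|}\,\sigma^q_\pm(\mathrm d\lambda)<\infty
\qquad\text{for all }c>0 .
\end{equation}
Under \eqref{exp} the Laplace transforms
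$L_\pm^q(z)=\int e^{z\lambda}\sigma^q_\pm(\mathrm d\lambda)$ are entire. With
$\vartheta(s)=s/(1+s)$, put
\[
d(q,\tilde q)=|a_{-1}-\tilde a_{-1}|
+\sum_{\pm}\sum_{m=1}^\infty2^{-m}\,
\vartheta\Bigl(\max_{|z|\le m}|L^q_\pm(z)-L^{\tilde q}_\pm(z)|\Bigr).
\]
Convergence in $d$ thus means convergence of $a_{-1}$ together with locally
uniform convergence of $L_\pm$. Our purpose is to give a simpler proof of the
main theorem of \cite{Zh}.

\begin{theorem}[Zhang]\label{t1}
A doubly global classical solution with $q(0)=q$ exists if and only if
$q\in\mathcal Q$. It is unique, it stays in $\mathcal Q$, and $t\mapsto q(t)$ is
continuous for the metric $d$. If $q_j,q\in\mathcal Q$ and $d(q_j,q)\to0$, then
\[
\sup_{|t|\le T}d(q_j(t),q(t))\to0\qquad\text{for every }T>0.
\]
\end{theorem}

The main difficulty is to control a solution about which nothing is known at
spatial infinity. In \cite{Zh} this is done by showing that
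$\exp(4\int_0^t(t-s)a_n(s)^2\dd s)$ is the Laplace transform of a positive
measure, whose even moments are then compared with those of a half-line
operator. That argument uses the QR factorization, compound matrices, the
positivity of complete homogeneous polynomials of even degree, and the theorem
on exponentially convex functions. We neither use nor reprove the
representation. In its place we prove the following inequality directly, by
differentiating one matrix entry along a line.

\begin{theorem}\label{t2}
Let $q(t)$, $t\in\R$, be a real $C^1$ solution of \eqref{toda} with all
$a_n\ge0$, and let $J_N(t)$ be the block of $J(t)$ on the sites $0,\dots,N$. For
all $N\ge1$ and $\tau,t\in\R$,
\[
\bigl(e^{2\tau J_N(t)}\bigr)_{00}\le F(\tau,t):=
\exp\Bigl(2\tau b_0(t)+4\int_0^\tau(\tau-s)\,a_0(t+s)^2\dd s\Bigr).
\]
\end{theorem}

The reason is that the sites beyond $N$ act on the block through a single term,
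which has a favorable sign and can be dropped however large it is.

The rest of the proof is shortened in two further ways. First, after a
normalization the functions $L_\pm$ solve a closed Volterra system. One Gronwall
estimate for it gives uniqueness and continuous dependence directly in the
metric $d$, with no appeal to analyticity in time or to subsequences. Second, a
bound on $a_{-1}$ spreads to all sites by a real-variable inequality. This
replaces the normal families and the recursive holomorphic construction of the
coefficients in \cite[Section 4]{Zh}. The theory of the bounded infinite lattice
is not needed either.

Several ingredients are not new, although we prove them below. The bound
\eqref{expbound}, the transport equation \eqref{transport}, and the estimate
\eqref{cut} with its derivation along characteristics are due to Zhang
\cite[Lemmas 11--13]{Zh}. There the transport equation becomes available only
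after integrability has been proved; our observation is that its finite-block
version proves integrability. On Taylor coefficients, the Volterra system is, up
to normalization, the recursion in the Hankel determinant formula for Toda tau
functions, see \cite[Proposition 2.1]{KMO}. Our Gronwall argument is modeled on
Simon's uniqueness proof for the $A$-function of a Schr\"odinger operator
\cite[Section 7]{Si2}. Lemma \ref{l:gauss} is a case of Markov's classical
remainder formula for Gauss quadrature, and we approximate by finite lattices as
in \cite{Ag}.

Section 2 contains two facts about finite Jacobi matrices. Section 3 proves
Theorem \ref{t2} and the necessity of \eqref{exp}. Section 4 proves the remaining
assertions of Theorem \ref{t1}.

\subsection*{Conventions}
So as to include finite lattices, the word \emph{solution} will mean a real $C^1$
solution of \eqref{toda} on $\R$ with all $a_n\ge0$. Since
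\begin{equation}\label{sign}
a_n(t)=a_n(0)\exp\int_0^t(b_{n+1}-b_n)\dd s,
\end{equation}
a solution is a doubly global classical solution as soon as all $a_n(0)>0$.
Solutions are preserved by translations in $n$ and $t$, and by
\begin{align*}
\text{time reversal:}&\quad \{a_n(t),b_n(t)\}\mapsto\{a_n(-t),-b_n(-t)\},\\
\text{reflection:}&\quad \{a_n(t),b_n(t)\}\mapsto\{a_{-2-n}(t),-b_{-1-n}(t)\}.
\end{align*}
Changing the sign of all $b_n$ turns $J$ into $-SJS$, where
$S=\operatorname{diag}((-1)^n)$. Hence both maps act on spectral measures by
$\lambda\mapsto-\lambda$. The reflection also exchanges the two half-lines, and it
fixes $a_{-1}$. For entire functions we write
$(f*g)(z)=\int_0^zf(y)g(z-y)\dd y$, the integral being taken along the segment.
For functions of $(z,t)$ the convolution acts on $z$.

\section{Preliminaries}

\subsection{Moments}\label{s:mom}
Let $a_n\ge0$, $b_n\in\R$, and put $s_k=(J_+^k)_{00}$. For real $c_i$ we have
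$\sum c_ic_js_{i+j}=\|\sum c_iJ_+^i\delta_0\|^2\ge0$, so by Hamburger's theorem
some probability measure $\sigma_+$ has the moments $s_k$. Since
\begin{equation}\label{cosh}
\int\cosh(c\lambda)\,\sigma_+(\mathrm d\lambda)
=\sum_{k=0}^\infty\frac{s_{2k}c^{2k}}{(2k)!},
\end{equation}
condition \eqref{exp} does not depend on the choice of $\sigma_+$. When it holds,
$L_+^q(z)=\sum s_kz^k/k!$ on $\C$, so $\sigma_+$ is unique. If all $a_n>0$, this
uniqueness is equivalent to the essential self-adjointness of $J_+$ on finitely
supported sequences \cite[Theorem 2]{Si1}, and $\sigma_+$ is then the spectral
measure of the closure. The same applies to $J_-$, so the definition of
$\mathcal Q$ is unambiguous.

Let $\mu_N$ be the spectral measure of $J_N$ for the vector $\delta_0$, and put
\[
\ell_N(x)=(e^{xJ_N})_{00}=\int e^{x\lambda}\mu_N(\mathrm d\lambda),
\qquad g_N(x)=(e^{xJ_N})_{0N}.
\]
A nearest-neighbor walk needs $2N+2$ steps to go from $0$ to $N+1$ and back.
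Therefore
\begin{equation}\label{match}
\int\lambda^k\mu_N(\mathrm d\lambda)=s_k\qquad\text{for }0\le k\le2N+1.
\end{equation}

\begin{lemma}\label{l:gauss}
If $q\in\mathcal Q$, then $\ell_N(x)\le L_+^q(x)$ for all $N$ and all real $x$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m$, $m\le N+1$, be the distinct eigenvalues of $J_N$.
Let $H$ be the polynomial of degree at most $2m-1$ that has the same value and
derivative as $f(\lambda)=e^{x\lambda}$ at each of them. By the remainder formula
for Hermite interpolation, for each real $\lambda$ there is a real $\xi$ with
\[
f(\lambda)-H(\lambda)=\frac{f^{(2m)}(\xi)}{(2m)!}\prod_{i=1}^m(\lambda-\lambda_i)^2\ge0 .
\]
By \eqref{match},
$\int f\dd\mu_N=\int H\dd\mu_N=\int H\dd\sigma_+^q\le\int f\dd\sigma_+^q$.
\end{proof}

\subsection{Evolution of a finite block}

\begin{lemma}\label{l:block}
Along any solution, the functions $\ell_N(x,t)$ and $g_N(x,t)$, $N\ge1$, satisfy
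\begin{equation}\label{block}
(\partial_t-2\partial_x)\ell_N
=-2b_0\ell_N-2a_{-1}^2\,\ell_N*\ell_N+2a_N^2\,g_N*g_N .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the antisymmetric tridiagonal matrix on the sites $0,\dots,N$ with
$P_{n,n+1}=a_n$, and let $E_n$ be the projection onto $\delta_n$. Comparing
entries with \eqref{toda} gives
\[
\dot J_N=[P,J_N]-2a_{-1}^2E_0+2a_N^2E_N .
\]
Insert this in Duhamel's formula
$\partial_te^{xJ_N}=\int_0^xe^{(x-y)J_N}\dot J_Ne^{yJ_N}\dd y$ and take the
$(0,0)$ entry. The two projections give the two convolutions in \eqref{block}.
For the commutator the integrand is $\partial_y(e^{(x-y)J_N}Pe^{yJ_N})$, so it
contributes
\[
[P,e^{xJ_N}]_{00}=2a_0(e^{xJ_N})_{10}=2\partial_x\ell_N-2b_0\ell_N .
\]
This proves \eqref{block}.
\end{proof}

\section{Exponential integrability along a solution}

\begin{proof}[Proof of Theorem \ref{t2}]
By translation and reversal of time we may assume $t=0$ and $\tau>0$. For
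$x\ge0$ all entries of $e^{xJ_N}$ are nonnegative, because those of
$J_N+\kappa I$ are so for large $\kappa$. Together with
$e^{xJ_N}=e^{yJ_N}e^{(x-y)J_N}$ this gives $\ell_N(y)\ell_N(x-y)\le\ell_N(x)$ for
$0\le y\le x$. Thus, at every time,
\[
(g_N*g_N)(x)\ge0,\qquad(\ell_N*\ell_N)(x)\le x\,\ell_N(x)\qquad(x\ge0).
\]
By \eqref{block}, the positive function $h(s)=\ell_N(2\tau-2s,s)$ therefore
satisfies
\[
(\log h)'(s)\ge-2b_0(s)-4(\tau-s)a_{-1}(s)^2,\qquad0\le s\le\tau .
\]
Since $h(\tau)=1$, we obtain
\[
\log\ell_N(2\tau,0)\le2\int_0^\tau b_0\dd s+4\int_0^\tau(\tau-s)a_{-1}^2\dd s .
\]
The right side equals $\log F(\tau,0)$, because
$\int_0^\tau b_0\dd s=\tau b_0(0)+\int_0^\tau(\tau-s)\dot b_0\dd s$ and
$\dot b_0=2(a_0^2-a_{-1}^2)$.
\end{proof}

\begin{proof}[Proof of exponential integrability]
Let $q(t)$ be a solution and $c>0$. By \eqref{match} and Theorem \ref{t2},
\[
2\sum_{k=0}^N\frac{s_{2k}(t)c^{2k}}{(2k)!}\le\ell_N(c,t)+\ell_N(-c,t)
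\le F(c/2,t)+F(-c/2,t).
\]
Letting $N\to\infty$ and using \eqref{cosh}, we get
\begin{equation}\label{expbound}
\int e^{c|\lambda|}\sigma_+^{q(t)}(\mathrm d\lambda)\le F(c/2,t)+F(-c/2,t).
\end{equation}
Reflection gives the corresponding bound for $\sigma_-^{q(t)}$. So every solution
satisfies \eqref{exp} at all times. In particular, a doubly global classical
solution has $q(t)\in\mathcal Q$ for all $t$, including $t=0$.
\end{proof}

\section{Well-posedness and global existence}

For a solution $q(t)$ we may now define $L_\pm(z,t)=L_\pm^{q(t)}(z)$. Put
$\alpha=a_{-1}(0)^2$ and
\[
U_+(z,t)=e^{2\int_0^tb_0\dd s}L_+(z,t),\qquad
U_-(z,t)=e^{-2\int_0^tb_{-1}\dd s}L_-(-z,t).
\]
Reflection exchanges $U_+$ and $U_-$. By $L_\pm(0,t)=1$ and \eqref{sign}, the
quantities that enter the metric are
\begin{equation}\label{recover}
L_\pm(\pm z,t)=\frac{U_\pm(z,t)}{U_\pm(0,t)},\qquad
a_{-1}(t)^2=\alpha\,U_+(0,t)\,U_-(0,t).
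\end{equation}

\begin{lemma}\label{l:volterra}
For any solution, the functions $L_\pm$ and $U_\pm$ are continuous on
$\C\times\R$, and
\begin{equation}\label{volterra}
U_\pm(z,t)=U_\pm(z+2t,0)
-2\alpha\int_0^tU_\mp(0,s)\,(U_\pm*U_\pm)(z+2t-2s,s)\dd s .
\end{equation}
Moreover, for all $t\in\R$,
\begin{equation}\label{cut}
a_{-1}(t)^2\le\alpha\,L_+(2t,0)\,L_-(-2t,0).
\end{equation}
\end{lemma}

\begin{proof}
Since $J_N$ is tridiagonal, $g_N(x)=O(x^N)$ at $x=0$. Comparing the coefficients
of $x^k$ in \eqref{block} for some $N>k$, and using \eqref{match}, we find
\begin{equation}\label{moments}
\dot s_k=2s_{k+1}-2b_0s_k-2a_{-1}^2\sum_{i+j=k-1}s_is_j .
\end{equation}
For every $c>0$, \eqref{expbound} gives $s_k(t)=O(k!\,c^{-k})$ uniformly for
bounded $t$, and then \eqref{moments} gives $\dot s_k(t)=O((k+1)!\,c^{-k})$. So
the series $L_+=\sum s_k(t)z^k/k!$ and its termwise first derivatives converge
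locally uniformly on $\C\times\R$. Hence $L_+$ is $C^1$, and summing
\eqref{moments} yields
\begin{equation}\label{transport}
(\partial_t-2\partial_z)L_+=-2b_0L_+-2a_{-1}^2\,L_+*L_+ .
\end{equation}
By \eqref{recover}, this says that
$(\partial_t-2\partial_z)U_+=-2\alpha\,U_-(0,t)\,U_+*U_+$. Integrating along
$s\mapsto(z+2t-2s,s)$ gives \eqref{volterra} for $U_+$. The assertions about $L_-$
and $U_-$ follow by reflection.

For $z=0$ and $t\ge0$ the integrand in \eqref{volterra} is nonnegative, so
$U_\pm(0,t)\le U_\pm(2t,0)=L_\pm(\pm2t,0)$. With \eqref{recover} this proves
\eqref{cut} for $t\ge0$. Time reversal gives it for $t\le0$.
\end{proof}

In particular, along a doubly global classical solution, $t\mapsto q(t)$ is
continuous for $d$.

We next compare two solutions $q(t)$ and $\tilde q(t)$. Fix $T>0$ and $R>2T$. For
$|t|\le T$ let $\Omega_t=\{z\in\C:|z+2t|\le R\}$, and define the continuous
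function
\[
D(t)=|\alpha-\tilde\alpha|
+\max_\pm\,\max_{z\in\Omega_t}|U_\pm(z,t)-\tilde U_\pm(z,t)| .
\]

\begin{lemma}\label{l:stable}
There is a constant $C$, depending only on $T$, $R$ and the solution $q(\cdot)$,
such that $D(0)<e^{-CT}$ implies $D(t)\le e^{C|t|}D(0)$ for $|t|\le T$.
\end{lemma}

\begin{proof}
Choose $K$ so that $\alpha\le K-1$ and $|U_\pm(z,t)|\le K-1$ for $|t|\le T$,
$z\in\Omega_t$. If $z\in\Omega_t$ and $|s|\le T$, then $\zeta=z+2t-2s$ lies in the
disc $\Omega_s$, and so does $0$. Thus the segment $[0,\zeta]$ lies in $\Omega_s$
and has length at most $2R$. The last term of \eqref{volterra} is twice the
integral, over $y\in[0,\zeta]$ and over $s$, of the product
\[
\alpha\cdot U_\mp(0,s)\cdot U_\pm(y,s)\cdot U_\pm(\zeta-y,s).
\]
If $D(s)\le1$, all four factors are bounded by $K$ for both solutions, so the two
products differ by at most $4K^3D(s)$. Put $C=16RK^3$. As long as $D\le1$ between
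$0$ and $t$, subtracting the two equations \eqref{volterra} gives
\[
D(t)\le D(0)+C\,\Bigl|\int_0^tD(s)\dd s\Bigr| ,
\]
and hence $D(t)\le e^{C|t|}D(0)<1$ by Gronwall's inequality. By continuity $D$
never reaches $1$ on $[-T,T]$, so the bound holds on the whole interval.
\end{proof}

\begin{proof}[Proof of uniqueness and continuous dependence]
If $q(0)=\tilde q(0)$, then $D(0)=0$, so $a_{-1}(t)=\tilde a_{-1}(t)$ for all $t$
by Lemma \ref{l:stable} and \eqref{recover}. Applying this to the translates of
the two solutions in $n$ gives $a_n=\tilde a_n$ for all $n$. The second equation
in \eqref{toda} then gives $b_n=\tilde b_n$.

Now let $q_j(t)$ and $q(t)$ be doubly global classical solutions with
$d(q_j(0),q(0))\to0$, and take $\tilde q=q_j$. For any fixed $T$ and $R$ we have
$D(0)\to0$ as $j\to\infty$. By Lemma \ref{l:stable}, the functions $U_\pm$ of $q_j$
converge to those of $q$ uniformly for $|t|\le T$, $|z|\le R-2T$. The limits
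$U_\pm(0,t)$ have a positive minimum on $[-T,T]$, so by \eqref{recover} the
functions $L_\pm$ and $a_{-1}$ converge uniformly on the same set. Since $R$ is
arbitrary, $\sup_{|t|\le T}d(q_j(t),q(t))\to0$.
\end{proof}

It remains to construct the solution. We call a sequence of functions of $t$
\emph{locally bounded} if it is uniformly bounded on each compact interval.

\begin{lemma}\label{l:compact}
Let $q^{(N)}(t)$ be solutions whose initial data converge coordinatewise to a
datum $q$ with all $a_n>0$. If the sequence $a_{-1}^{(N)}$ is locally bounded,
then there is a doubly global classical solution with initial datum $q$.
\end{lemma}

\begin{proof}
For any solution put
\[
\phi_n(t)=4\int_0^t(t-s)a_n(s)^2\dd s\ge0,\qquad\beta_n=b_{n+1}(0)-b_n(0).
\]
By \eqref{toda}, $2\int_0^tb_n\dd s=2tb_n(0)+\phi_n(t)-\phi_{n-1}(t)$. So
\eqref{sign} takes the familiar tau-function form
\begin{equation}\label{tau}
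a_n(t)^2=a_n(0)^2\exp\bigl(2t\beta_n+\phi_{n+1}(t)-2\phi_n(t)+\phi_{n-1}(t)\bigr).
\end{equation}
Each $\phi_m$ is nondecreasing on $[0,\infty)$. Hence, for $t\ge0$,
\begin{align*}
\phi_n(t+2)&\ge4\int_t^{t+1}a_n(s)^2\dd s\\
&\ge4a_n(0)^2\exp\bigl(\phi_{n+1}(t)+\phi_{n-1}(t)-2\phi_n(t+2)-2(t+1)|\beta_n|\bigr),
\end{align*}
and time reversal gives the corresponding inequality for $t\le0$.

Apply this to $q^{(N)}$. For fixed $n$, the numbers $\beta_n^{(N)}$ converge and
$a_n^{(N)}(0)$ has a positive limit. Therefore, if $\phi_n^{(N)}$ is locally
bounded, so are $\phi_{n+1}^{(N)}$ and $\phi_{n-1}^{(N)}$. By hypothesis
$\phi_{-1}^{(N)}$ is locally bounded, and so by induction is $\phi_n^{(N)}$ for
every $n$. The same follows for $a_n^{(N)}$ by \eqref{tau}, and then for
$\dot b_n^{(N)}$, $b_n^{(N)}$ and $\dot a_n^{(N)}$ by \eqref{toda}. By the
Arzel\`a--Ascoli theorem and a diagonal argument, all coordinates converge locally
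uniformly along a subsequence. The limit satisfies the integrated form of
\eqref{toda} with datum $q$. It is therefore a solution, and its $a_n$ are
positive by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of global existence]
Let $q\in\mathcal Q$. Keep the block of $J$ on the sites $-N-1,\dots,N$ and set
all other entries equal to zero. For matrices of this form, \eqref{toda} is a
finite system of ordinary differential equations that conserves
$\sum b_n^2+2\sum a_n^2$. It thus has a solution $q^{(N)}(t)$ on all of $\R$, with
$a_n^{(N)}\ge0$ by \eqref{sign}. The right spectral measure of $q^{(N)}(0)$ is
$\mu_N$. By \eqref{cut} and by Lemma \ref{l:gauss}, applied to $q$ and to its
reflection,
\[
a_{-1}^{(N)}(t)^2\le a_{-1}^2\,L_+^q(2t)\,L_-^q(-2t)
\qquad(N\ge1,\ t\in\R).
\]
Lemma \ref{l:compact} now gives a doubly global classical solution with datum
$q$.
\end{proof}

Together with Section 3, this proves all the assertions of Theorem \ref{t1}.

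\begin{thebibliography}{99}

\bibitem{Ag} A. Aggarwal, Asymptotic scattering relation for the Toda lattice,
arXiv:2503.08018.

\bibitem{Fl} H. Flaschka, The Toda lattice. II. Existence of integrals,
\emph{Phys. Rev. B} \textbf{9} (1974), 1924--1925.

\bibitem{IV} E. K. Ifantis and K. N. Vlachou, Exact solutions of the
semi-infinite Toda lattice with applications to the inverse spectral problem,
\emph{Abstr. Appl. Anal.} \textbf{2004}, no. 5, 435--451.

\bibitem{KMO} K. Kajiwara, M. Mazzocco and Y. Ohta, A remark on the Hankel
determinant formula for solutions of the Toda equation, arXiv:nlin/0701029.

\bibitem{KXZ} S. Kotani, J. Xu and S. Zhang, Toda flow with unbounded initial
data, arXiv:2604.05434.

\bibitem{Si1} B. Simon, The classical moment problem as a self-adjoint finite
difference operator, \emph{Adv. Math.} \textbf{137} (1998), 82--203.

\bibitem{Si2} B. Simon, A new approach to inverse spectral theory, I.
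Fundamental formalism, \emph{Ann. of Math.} \textbf{150} (1999), 1029--1057.

\bibitem{Te} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

\bibitem{To} M. Toda, Vibration of a chain with nonlinear interaction,
\emph{J. Phys. Soc. Japan} \textbf{22} (1967), 431--436.

\bibitem{Zh} S. Zhang, Global well-posedness of the Toda lattice on an exact
spectral phase space, arXiv:2607.11491.

\end{thebibliography}
\end{document}
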